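\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\fW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Fibrations of symplectic varieties with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

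\begin{document}

\begin{abstract}
We extend the theorems of Matsushita, Hwang and Schwald on fibrations of irreducible symplectic varieties to arbitrary normal singularities. Let $X$ be a normal projective variety of dimension $2n$ with a symplectic form on its smooth locus, $\h^1(X,\O_X)=0$ and $\h^2(X,\O_X)=1$. The general fiber of every fibration of $X$ is an $n$-dimensional Abelian variety, and the base is $\P^n$ whenever it is smooth. More generally, $\P^n$ is the only Fano manifold of Picard number one that carries a Lagrangian fibration in codimension one. Equidimensionality fails already for log canonical singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quasi-symplectic varieties}
Matsushita discovered that every fibration of a projective irreducible symplectic manifold is Lagrangian and equidimensional \cite{Mat99,Mat00}. Hwang proved that its base, if smooth, is a projective space \cite{Hwa08}. The singular versions of these theorems \cite{Mat01,Mat15,Sch20} concern symplectic varieties in the sense of Beauville \cite{Bea00}. There the symplectic form is required to extend to a resolution, which amounts to asking for canonical singularities.

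This requirement excludes many natural degenerations of symplectic manifolds, such as the Hilbert square of a quartic surface with a triple point. The purpose of this paper is to remove it.

\begin{defi}[Quasi-symplectic varieties]\label{def}
Let $X$ be a normal, complex quasi-projective variety.
\begin{enumerate}
\item A \emph{symplectic form} on $X$ is a closed, non-degenerate algebraic $2$-form $\omega$ on $X_{\reg}$. We then call $(X,\omega)$ \emph{quasi-symplectic}.
\item We call $(X,\omega)$ \emph{irreducible quasi-symplectic} if moreover $X$ is projective with $\h^1(X,\O_X)=0$ and $\h^2(X,\O_X)=1$.
\item A \emph{fibration} of $X$ is a surjective projective morphism $f\colon X\to B$ with connected fibers onto a normal quasi-projective variety with $0<\dim B<\dim X$. It is \emph{Lagrangian} if $\dim X=2\dim B$ and $\omega$ vanishes on the smooth locus of the general fiber.
\end{enumerate}
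\end{defi}

The cohomological conditions in (2) are those of \cite{Mat01}. By \cite[Theorems~5 and~8]{Sch20}, Schwald's \emph{irreducible symplectic} varieties are exactly the irreducible quasi-symplectic varieties with canonical singularities. He calls such a variety \emph{primitive symplectic} if $\omega$ generates the algebra of reflexive forms on every quasi-\'etale cover. Much of the later literature interchanges these two adjectives.

\subsection{Main results}
For a fibration of a $2n$-dimensional irreducible symplectic variety, Schwald proved that the base is an $n$-dimensional $\Q$-factorial klt variety of Picard number one, that the general fiber is an Abelian variety inside $X_{\reg}$, and that all fiber components are Lagrangian and meet $X_{\reg}$ \cite[Theorem~3]{Sch20}. If $X$ is primitive symplectic, he showed that the base is Fano, and that it is $\P^n$ when it is smooth \cite[Theorem~4]{Sch20}.

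Kamenova and Lehn treated the K\"ahler case \cite{KL25}. For smooth $X$, the smoothness of the base was recently established in \cite{OAI26}, see also \cite{Liu26a,Liu26b,Xu26}. All these results on Lagrangian fibrations assume that $X$ has at most canonical singularities. The following theorems assume only normality.

\begin{thm}[Fibrations of irreducible quasi-symplectic varieties]\label{fibration}
Let $f\colon X\to B$ be a fibration of a $2n$-dimensional, irreducible quasi-symplectic variety $(X,\omega)$.
\begin{enumerate}
\item\label{dim} The base has dimension $n$ and Picard number $\rho(B)=1$.
\item\label{ab} The general fiber is an Abelian variety contained in $X_{\reg}$. In particular $f(X_{\sing})\neq B$.
\item\label{lag} The fibration is Lagrangian for a symplectic form $\omega'$ such that $\omega-\omega'$ extends to a resolution. If $\h^0(X,\Omega^{[2]}_X)=1$, one can take $\omega'=\omega$.
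\end{enumerate}
\end{thm}

The change of the form in part~\eqref{lag} cannot be avoided, see Example~\ref{nonlag}.

\begin{thm}[The base of a fibration]\label{base}
Let $f\colon X\to B$ be as in Theorem~\ref{fibration} and let $H$ be an ample divisor on $B$.
\begin{enumerate}
\item\label{fano} Either $K_B.H^{n-1}<0$, or $X$ has canonical singularities and $B$ is a quasi-\'etale quotient of an Abelian variety. In the first case $-K_B$ is ample whenever it is $\Q$-Cartier.
\item\label{pn} If $B$ is smooth, then $B\cong\P^n$.
\end{enumerate}
\end{thm}

Part~\eqref{pn} removes from \cite[Theorem~4(2)]{Sch20} both the condition on the singularities and the condition on the quasi-\'etale covers. Its main ingredient needs neither irreducibility nor compactness of $X$.

\begin{thm}[Lagrangian fibrations over Fano manifolds]\label{hwang}
Let $B$ be an $n$-dimensional Fano manifold with $\rho(B)=1$, and let $B_1\subset B$ be an open subset whose complement has codimension at least two. If some quasi-symplectic variety has a Lagrangian fibration $f\colon X\to B_1$, then $B\cong\P^n$.
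\end{thm}

One cannot delete a divisor from $B$. Indeed, the product of $\C^n$ with an $n$-dimensional Abelian variety is a Lagrangian fibration over the big cell of any $n$-dimensional quadric or Grassmannian.

The assertions of \cite[Theorem~3(4)]{Sch20} about special fibers become false as soon as log canonical singularities are allowed.

\begin{thm}[Special fibers]\label{special}
For $n=2,3$ there is a $2n$-dimensional, log canonical, irreducible quasi-symplectic variety $X_n$ with $\h^0(X_n,\Omega^{[2]}_{X_n})=1$ and a Lagrangian fibration $X_n\to\P^n$, such that
\begin{enumerate}
\item a fiber component of $X_2\to\P^2$ lies in the singular locus of $X_2$,
\item a fiber of $X_3\to\P^3$ has dimension at least four.
\end{enumerate}
\end{thm}

Two questions remain open when $X$ is not canonical. We do not prove that $B$ is $\Q$-factorial and klt. We also do not know whether the condition $\h^2(X,\O_X)=1$ can be replaced by $\h^0(X,\Omega_X^{[2]})=1$, to which it is equivalent in the canonical case.

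\subsection{Outline of the paper}
The proofs in \cite{Sch20} use terminal models and the class of $\omega$ in $\H^2(X,\C)$. Neither is available here, and we work instead with the bivector dual to $\omega$, which extends over the singularities by normality.

Section~\ref{methods} collects our methods. The key point is Proposition~\ref{vertical}: the sections of $\Omega^1_B$ along a general curve form the Lie algebra of an Abelian variety, however bad the singular fibers are. Section~\ref{fujikisection} provides the form of the Fujiki relation that we need. It rests on contracting Atiyah classes with a bivector, as in Rozansky--Witten theory \cite{Kap99}.

Section~\ref{proofs} contains the proofs of the main results. The numerical argument for Theorem~\ref{fibration}\eqref{dim} is Matsushita's \cite{Mat99}. The idea of studying the base through its minimal rational curves is Hwang's \cite{Hwa08}, and is also used in the later proofs \cite{BS26,LT24} of his theorem. The study of the branching of the resulting multivalued foliation goes back to Hwang and Mok \cite{HM01}. We exclude branching by a Riemann--Roch count on a single rational curve. This requires no irreducibility of the monodromy and no separate treatment of isotrivial fibrations.

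\subsection{Conventions}
Varieties are irreducible and defined over $\C$. We write $\Omega^{[p]}_X$ for the sheaf of reflexive $p$-forms and $\fT_X$ for the tangent sheaf. Resolutions are projective and are isomorphisms over the smooth locus. For classes of singularities we follow \cite{KM98}. The general fiber $F$ of a fibration is a normal variety with $F_{\reg}=F\cap X_{\reg}$ \cite[Lemma~28]{Sch20}, and we use this without further mention.

\section{Methods}\label{methods}

\subsection{Top intersection numbers}
Let $Y$ be a normal projective variety of dimension $d$. A line bundle $L$ has an Atiyah class $c(L)\in\H^1(Y,\Omega^1_Y)$, given by the logarithmic differentials of its transition functions. For a morphism $\varphi\colon(\Omega_Y^1)^{\otimes d}\to\O_Y$, the alternation $\frac1{d!}\sum_\sigma\operatorname{sgn}(\sigma)\,\varphi\circ\sigma$ induces a morphism $\hat\varphi\colon\Omega_Y^{[d]}\to\O_Y$.

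\begin{lem}[Contracting Atiyah classes]\label{contract}
There is a non-zero class $\varepsilon\in\H^d(Y,\Omega^{[d]}_Y)$ such that for all $\varphi$ and $L$
\[
\varphi\big(c(L)^{\otimes d}\big)=(L^d)\cdot\hat\varphi(\varepsilon)\quad\text{in }\H^d(Y,\O_Y).
\]
\end{lem}
\begin{proof}
Let $\nu\colon\tilde Y\to Y$ be a resolution. The map $\Omega^d_Y\to\Omega_Y^{[d]}$ factors through $\nu_*\Omega^d_{\tilde Y}$, which agrees with $\Omega_Y^{[d]}$ in codimension one. Together with Grauert--Riemenschneider vanishing this gives
\[
\H^d(Y,\Omega^{[d]}_Y)\cong\H^d(Y,\nu_*\Omega^d_{\tilde Y})\cong\H^d(\tilde Y,\Omega^d_{\tilde Y})\cong\C.
\]
By the smooth case, the image of $c(L)^{\otimes d}$ in this space is $(L^d)\,\varepsilon$ for a generator $\varepsilon$ independent of $L$. The class $c(L)$ has odd degree, so a permutation of the tensor factors multiplies $c(L)^{\otimes d}$ by its sign. Hence $\varphi$ and its alternation take the same value on it.
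\end{proof}

\subsection{A criterion for Abelian varieties}

\begin{lem}\label{abelian}
A normal projective variety $Y$ of dimension $d$ is an Abelian variety in each of the following cases.
\begin{enumerate}
\item $K_Y\sim0$ and the cup product $\H^1(Y,\O_Y)^{\otimes d}\to\H^d(Y,\O_Y)$ is non-zero.
\item $\fT_Y\cong\O_Y^{\oplus d}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $Y$ is normal, $\Pic^0(Y)$ is an Abelian variety, and the natural morphism $a\colon Y\to\Pic^0(Y)^\vee$ induces an isomorphism on $\H^1(\O)$, see \cite{Kle05}. Hence $a^*$ is non-zero on $\H^d(\O)$, and $T:=a(Y)$ has dimension $d$.

Since $\h^0(Y,\Omega_Y^{[d]})=1$, the restrictions to $T$ of the invariant $d$-forms are all proportional. The Gauss map of $T$ is therefore constant, and $T$ is a translate of an Abelian subvariety. The pullback of its volume form generates $\Omega_Y^{[d]}$, so $Y\to T$ is \'etale on $Y_{\reg}$. In the Stein factorization $Y\to T'\to T$, the second map is \'etale by purity of the branch locus. The first is birational onto a smooth variety and contracts no divisor, so it is an isomorphism.

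(2) Clearly $K_Y\sim 0$. Let $v_1,\dots,v_d$ be a basis of $\fT_Y$ and let $L$ be ample. For $\varphi=v_1\otimes\dots\otimes v_d$ the map $\hat\varphi$ is an isomorphism. By Lemma~\ref{contract} the product of the classes $v_i(c(L))\in\H^1(Y,\O_Y)$ is non-zero, and (1) applies.
\end{proof}

\subsection{Lagrangian fibrations along curves}\label{curves}
Let $f\colon X\to B$ be a Lagrangian fibration of a quasi-symplectic variety. On the smooth locus of a general fiber, $\omega$ identifies the tangent bundle with the trivial conormal bundle. By Lemma~\ref{abelian} the general fiber is thus an Abelian variety.

Choose a dense open set $B^\circ\subset B_{\reg}$ over which $f$ is smooth with Abelian fibers $F_b$. Then $V:=R^1f_*\Q|_{B^\circ}$ is a polarized variation of Hodge structure, and $\omega$ gives identifications
\begin{equation}\label{ident}
T^*_bB=\H^0(F_b,\fT_{F_b}),\qquad T_bB=\H^0(F_b,\Omega^1_{F_b})=V_b^{1,0}.
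\end{equation}
As $X$ is smooth in codimension one, there is a closed set $\Sigma\subset B$ of codimension at least two with the following properties. The variety $B\setminus\Sigma$ is smooth, $f$ is flat over it, and $D:=B\setminus(B^\circ\cup\Sigma)$ is a smooth divisor in it. Moreover, over every point of $D$ lies a smooth point of $X$ at which $f$ has the local analytic form
\begin{equation}\label{localform}
(s,y,z)\mapsto(t,y)=(s^m,y),\qquad D=\{t=0\},
\end{equation}
with $y=(y_2,\dots,y_n)$ and $z=(z_1,\dots,z_n)$. We are free to shrink $B^\circ$ and to enlarge $\Sigma$.

A \emph{test curve} is a morphism $u\colon C\to B\setminus\Sigma$ from a smooth projective curve, such that $C^\circ:=u^{-1}(B^\circ)$ is non-empty and $u$ is transversal to $D$.

\begin{pro}[Vertical vector fields]\label{vertical}
Let $u\colon C\to B$ be a test curve.
\begin{enumerate}
\item\label{vert1} There is an Abelian variety $T$ with Lie algebra $\H^0(C,u^*\Omega^1_B)$ that acts freely by translations on the fibers over $C^\circ$. The induced map of Lie algebras is the evaluation $\H^0(C,u^*\Omega_B^1)\to T^*_{u(c)}B$. In particular $u^*V$ surjects onto the constant variation $\H^1(T,\Q)$.
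\item\label{vert2} Let $r\colon C'\to C$ be a finite cover by a smooth curve, and let $w$ be a flat section of $r^*u^*V_\C$ over $r^{-1}(C^\circ)$ of type $(1,0)$. Then $w$ extends to a holomorphic section of $r^*u^*\fT_B$ on $C'$.
\end{enumerate}
\end{pro}
\begin{proof}
A local $1$-form $\theta$ on $B$ defines a vector field $v_\theta$ on $X_{\reg}$ by $\omega(v_\theta,\cdot)=f^*\theta$. It extends to a derivation of $\O_X$ by normality, and this derivation is $\O_B$-linear because $f$ is Lagrangian. Thus local sections of $u^*\Omega^1_B$ define vertical vector fields on $X\times_BC$, which is a variety by flatness. Vector fields lift to the normalization \cite{Sei66} and further to its functorial resolution $Y$ \cite[Corollary~4.7]{GKK10}. With $g\colon Y\to C$ the projection, we obtain a morphism
\begin{equation}\label{iso}
u^*\Omega^1_B\longrightarrow g_*\fT_{Y/C},
\end{equation}
which is an isomorphism over $C^\circ$ by \eqref{ident}.

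We claim that \eqref{iso} is an isomorphism everywhere. Consider a point of $u^{-1}(D)$. By transversality we can choose the coordinates \eqref{localform} such that the curve is $\{y=0\}$. The submanifold $\{y=0\}$ of the chart of $X$ is then an open subset of $Y$. A local section $v$ of $g_*\fT_{Y/C}$ corresponds to a meromorphic section $\theta=a(t)\,dt+\sum b_i(t)\,dy_i$ of $u^*\Omega^1_B$. Since $\omega$ is holomorphic on the chart, so is
\[
\omega(v,\cdot)=m\,a(s^m)s^{m-1}ds+\sum b_i(s^m)\,dy_i
\]
along $\{y=0\}$. Hence $a$ and the $b_i$ have no poles, which proves the claim.

(1) Let $T$ be the identity component of the group of automorphisms of $Y$ over $C$. It is an algebraic group, and by the claim its Lie algebra is $\H^0(C,u^*\Omega^1_B)$. It acts by translations on the fibers over $C^\circ$. A connected linear subgroup acts trivially on these fibers and is therefore trivial. By Chevalley's theorem $T$ is an Abelian variety.

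The homomorphisms $T\to\Aut^0(F_{u(c)})$ are determined by their effect on $\H_1(\,\cdot\,,\Z)$, which is locally constant in $c$. Their kernel is thus independent of $c$. It acts trivially on $Y$, so it is trivial.

(2) Let $Y'$ be the functorial resolution of the normalization of $X\times_BC'$. By the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Del71}, $w$ comes from a holomorphic $1$-form on $Y'$. As above, a local section $\theta$ of $r^*u^*\Omega^1_B$ gives a holomorphic vector field on $Y'$. The contraction of the two is holomorphic and equals the pullback of $\theta(w)$. Hence $\theta(w)$ is holomorphic for every $\theta$.
\end{proof}

\subsection{Minimal rational curves}\label{mrc}
We recall some standard facts from \cite[II.3, IV.2]{Kol96} and \cite[Section~1]{Hwa01}. Let $B$ be an $n$-dimensional Fano manifold, and fix a dominating component of the space of rational curves on $B$ of minimal degree. Its general member $u\colon\P^1\to B$ satisfies
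\[
u^*\fT_B\cong\O(2)\oplus\O(1)^{\oplus k-1}\oplus\O^{\oplus n-k}
\]
for some $1\leq k\leq n$. It avoids any given closed set of codimension two and is transversal to any given reduced divisor. We call $\O(2)\oplus\O(1)^{\oplus k-1}$ the \emph{positive part}. It is the annihilator of $\H^0(\P^1,u^*\Omega^1_B)$.

The closure of the set of tangent directions of the members through a general point $b$ is the \emph{variety of minimal rational tangents} $\fC_b\subset\P(T_bB)$. A general point of any component of $\fC_b$ comes from a general member. The affine tangent space of $\fC_b$ at this point is the fiber of the positive part at $b$.

\begin{thm}[Linear varieties of minimal rational tangents, {\cite[Theorem~3.1]{Ara06}, \cite[Proposition~2.1]{Hwa07}}]\label{linear}
If $\fC_b$ is a union of linear subspaces for general $b$, then there are a $\P^k$-bundle $p\colon M\to Z$ over a smooth variety and an \'etale morphism $\mu\colon M\to B$.\qed
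\end{thm}

Here $Z$ need not be complete. The references give a dominant quasi-finite morphism $\mu$ that immerses the general fiber of $p$ with trivial normal bundle. Its Jacobian is constant along such a fiber, so $\mu$ becomes \'etale after shrinking $Z$.

We call the subspaces $W_m:=d\mu(\ker d_mp)\subset T_bB$, for $m\in\mu^{-1}(b)$, the \emph{branches} at $b$. Over a sufficiently small dense open set $B^\circ$ they form a finite covering space $\fW\to B^\circ$, which is connected because $M$ is irreducible. The first part of the next lemma is \cite[Proposition~2.2]{Hwa07}.

\begin{lem}[Branches]\label{branches}
In the situation of Theorem~\ref{linear} the following holds for sufficiently small $B^\circ$.
\begin{enumerate}
\item\label{br1} Distinct branches at a point of $B^\circ$ intersect in $0$.
\item\label{br2} Let $x$ be a general point of a divisorial component $\{t=0\}$ of $B\setminus B^\circ$. Let $W$ be a branch near $x$ that is moved by the local monodromy. Then there is a constant $K$ with $|dt(w)|\leq K\,|t|\,\|w\|$ for all $w\in W$ near $x$, where the norm comes from a Hermitian metric on $B$.
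\end{enumerate}
\end{lem}
\begin{proof}
(1) Consider a component of the smooth scheme $M\times_BM$, and a general fiber $\Phi$ of its map onto its image in $Z\times Z$. Then $\Phi$ is smooth and projective with trivial normal bundle, and its tangent space at $(m,m')$ is $W_m\cap W_{m'}$. The first projection immerses $\Phi$ into a fiber $\P^k$ of $p$. The normal bundle of this immersion is a quotient of the pullback of $\fT_{\P^k}$, hence ample. It is also a subbundle of a trivial bundle. This forces $\dim\Phi\in\{0,k\}$.

(2) Let $\overline M\supset M$ be the normalization of $B$ in the function field of $M$. Over a neighborhood of $x$ it is a disjoint union of covers $(s,y)\mapsto(s^e,y)$. The branch $W$ comes from one with $e>1$, so the divisor $R=\{s=0\}$ lies outside $M$.

If the valuation of $R$ were trivial on $\C(Z)$, it would have a center on $M$, because $p$ is proper. Hence some $g\in\C(Z)$ has order $a\neq0$ along $R$. As $x$ is general, $p^*g$ is locally $s^a$ times a unit. The branch $W$ is annihilated by
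\[
d\log p^*g=\Big(\frac ae+O(s)\Big)\frac{dt}t+\sum h_i\,dy_i,
\]
where the $h_i$ are holomorphic in $(s,y)$. This gives the estimate.
\end{proof}

\section{A Fujiki relation for line bundles}\label{fujikisection}

Let $(X,\omega)$ be a projective quasi-symplectic variety of dimension $2n$. The form $\omega$ identifies $\Omega^1$ with $\fT$ on $X_{\reg}$. It thus turns every reflexive $2$-form $\tau$ into a bivector, which by normality is an alternating morphism $\xi_\tau\colon\Omega_X^1\otimes\Omega_X^1\to\O_X$. We define a symmetric bilinear map
\[
Q_\tau\colon\Pic(X)\times\Pic(X)\to\H^2(X,\O_X),\qquad Q_\tau(L,L'):=\xi_\tau\big(c(L)\otimes c(L')\big).
\]
It depends linearly on $\tau$. We write $Q_\tau(L):=Q_\tau(L,L)$. Note that $\tau^n/\omega^n$ is a regular function on $X$, hence a constant.

\begin{pro}\label{fujiki}
There is a non-zero class $\delta\in\H^{2n}(X,\O_X)$ such that for all $\tau$ and $L$
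\[
Q_\tau(L)^n=\frac{\tau^n}{\omega^n}\cdot(L^{2n})\cdot\delta.
\]
\end{pro}
\begin{proof}
The alternation of $\xi_\tau^{\otimes n}$ is a universal non-zero multiple of $\xi_\tau^{\wedge n}=(\tau^n/\omega^n)\,\xi_\omega^{\wedge n}$, and $\xi_\omega^{\wedge n}\colon\Omega^{[2n]}_X\to\O_X$ is an isomorphism. Now apply Lemma~\ref{contract} to $\varphi=\xi_\tau^{\otimes n}$.
\end{proof}

Assume now $\h^2(X,\O_X)=1$ and fix an ample line bundle $A$. By Proposition~\ref{fujiki} the class $\eta:=Q_\omega(A)$ satisfies $\eta^n\neq0$, so it spans $\H^2(X,\O_X)$. Define a symmetric bilinear form $q$ and a linear form $\lambda$ by
\[
Q_\omega(L,L')=q(L,L')\,\eta,\qquad Q_\tau(A)=\lambda(\tau)\,\eta.
\]
Then $q(A)=\lambda(\omega)=1$, and the proposition yields
\begin{equation}\label{relations}
L^{2n}=A^{2n}\cdot q(L)^n\qquad\text{and}\qquad\tau^n=\lambda(\tau)^n\,\omega^n.
\end{equation}

\section{Proofs of the main results}\label{proofs}

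\subsection{Fibrations of irreducible quasi-symplectic varieties}
We prove Theorem~\ref{fibration}, keeping the notation of Section~\ref{fujikisection}. Let $H$ be ample on $B$, put $L:=f^*H$, and let $F$ be a general fiber.

\subsubsection*{Proof of \eqref{dim}}
For every line bundle $N$ pulled back from $B$ we have $N^{2n}=0$, so $q(N)=0$ by \eqref{relations}. Therefore
\begin{equation}\label{expand}
(A+sN)^{2n}=A^{2n}\cdot\big(1+2s\,q(A,N)\big)^n
\end{equation}
as polynomials in $s$. For $N=L$ the left side has degree $\dim B>0$. Hence $q(A,L)\neq0$ and $\dim B=n$.

Given a Cartier divisor $H'$ on $B$, choose integers $a\neq0$ and $b$ such that $N=f^*(aH'-bH)$ satisfies $N.A^{2n-1}=0$. The linear term of \eqref{expand} gives $q(A,N)=0$, and then the quadratic term gives $N^2.A^{2n-2}=0$. By the Hodge index theorem $N\equiv0$. Thus $aH'\equiv bH$ and $\rho(B)=1$.

\subsubsection*{Proof of \eqref{ab}}
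Since $q(A,L)\neq0$, the class $\eta$ is a multiple of $Q_\omega(A,L)$. It therefore vanishes over every open subset of $B$ on which $H$ is trivial. In particular
\begin{equation}\label{etaF}
\eta|_F=0,
\end{equation}
and $\eta$ lies in the first step of the Leray filtration. Let $\bar\eta\in\H^1(B,R^1f_*\O_X)$ be its leading term.

The Leray spectral sequence is multiplicative, and the $(n+1)$-st step of the filtration is zero because $\dim B=n$. Hence $\eta^n\neq0$ implies that $\bar\eta^n\in\H^n(B,R^nf_*\O_X)$ is non-zero. This class comes from $\H^n(B,\mathcal I)$, where $\mathcal I$ is the image of the cup product $(R^1f_*\O_X)^{\otimes n}\to R^nf_*\O_X$. So the support of $\mathcal I$ is all of $B$.

By generic base change, the cup product $\H^1(F,\O_F)^{\otimes n}\to\H^n(F,\O_F)$ is non-zero. Adjunction gives $K_F\sim0$, so $F$ is an Abelian variety by Lemma~\ref{abelian}. Finally $F=F_{\reg}\subset X_{\reg}$.

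\subsubsection*{Proof of \eqref{lag}}
Let $\tilde X\to X$ be a resolution. As $\omega$ is closed, its restrictions to the smooth fibers form a flat section of $R^2f_*\C$ of type $(2,0)$ over a dense open subset of $B$. By \cite[Th\'eor\`eme~4.1.1]{Del71} there is a holomorphic $2$-form $\tau$ on $\tilde X$ with the same restrictions.

Suppose $\tau^n\neq0$. Then the generator of $\Omega_X^{[2n]}$ extends to $\tilde X$, so $X$ has canonical and hence rational singularities. The class of $\overline\tau$ in $\H^2(\tilde X,\O_{\tilde X})=\H^2(X,\O_X)$ is a multiple of $\eta$. By \eqref{etaF} we get $\omega|_F=\tau|_F=0$, and we take $\omega'=\omega$.

Suppose $\tau^n=0$. By \eqref{relations} we have $\lambda(\tau)=0$, and then $(\omega-\tau)^n=\omega^n$. So $\omega':=\omega-\tau$ is a symplectic form that vanishes on $F$. If $\h^0(X,\Omega_X^{[2]})=1$, the degenerate form $\tau$ is zero.\qed

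\subsection{Lagrangian fibrations over Fano manifolds}
We prove Theorem~\ref{hwang} in four steps. We use the notation of Sections~\ref{curves} and~\ref{mrc}, and we add $B\setminus B_1$ to $\Sigma$.

\subsubsection*{Step 1: The variety of minimal rational tangents is linear}
A general minimal rational curve is a test curve. Let $b\in B$ be general and let $\fC$ be a component of $\fC_b$. By Proposition~\ref{vertical}\eqref{vert1}, the annihilator of the affine tangent space at a general point of $\fC$ is the Lie algebra of an Abelian subvariety of $\Aut^0(F_b)$. There are only countably many such subvarieties. So the Gauss map of $\fC$ is constant, and $\fC$ is linear.

Theorem~\ref{linear} now gives $p\colon M\to Z$ and $\mu\colon M\to B$. If $k=n$, then $\mu\colon\P^n\to B$ is an isomorphism, as Fano manifolds are simply connected. We assume $k<n$ and derive a contradiction.

Shrink $B^\circ$ so that Lemma~\ref{branches} applies, and enlarge $\Sigma$ so that its second part holds at all points of $D$. Let $C\cong\P^1$ be a general line in a general fiber of $p$, and put $u:=\mu|_C$. Then $u$ is a test curve. The positive part of $u^*\fT_B$ is $W_0:=\fT_{M/Z}|_C$. It has rank $k$ and degree $k+1$, and over $C^\circ$ it is a single-valued branch.

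\subsubsection*{Step 2: The branches define subvariations of Hodge structure}
Let $W$ be a branch over a ball $U\subset B^\circ$, and trivialize $V$ over $U$. Apply Proposition~\ref{vertical}\eqref{vert1} to general lines through general points of $M$. It shows that $W_b\oplus\overline{W_b}\subset V_\C$ is defined over $\Q$ for all $b$ in a dense open subset of $U$.

For a fixed rational subspace $\Lambda$, the condition $W_b\oplus\overline{W_b}=\Lambda_\C$ defines a closed real analytic subset of $U$. By Baire's theorem one of these countably many sets has an interior point, and so equals $U$. Thus every branch $W$ is the $(1,0)$-part of a local subvariation $V_W\subset V$. Along $C^\circ$, Proposition~\ref{vertical}\eqref{vert1} identifies $u^*V/V_{W_0}$ with the constant variation $\H^1(T,\Q)$.

\subsubsection*{Step 3: The covering $\fW$ is trivial along $C^\circ$}
Suppose that $\pi_1(C^\circ)$ has a non-trivial orbit $O$ on the set of branches. Let $G$ be the permutation group induced on $O$, and let $r\colon C'\to C$ be the corresponding Galois cover. Since $C\cong\P^1$ and $G$ is non-trivial, $r$ is branched over points $x_1,\dots,x_d\in u^{-1}(D)$ with
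\[
d\geq2.
\]

Every $W\in O$ is single-valued on $r^{-1}(C^\circ)$, and $W\cap W_0=0$ by Lemma~\ref{branches}\eqref{br1}. So $V_W$ embeds into the constant variation $\H^1(T,\Q)$. Hence $W$ is trivialized by a $k$-dimensional space $E_W$ of flat sections of type $(1,0)$. By Proposition~\ref{vertical}\eqref{vert2} we have $E_W\subset\H^0(C',r^*u^*\fT_B)$. The group $G$ permutes the spaces $E_W$. Define
\[
E:=\big\langle\,\gamma w-w\ \big|\ \gamma\in G,\ W\in O,\ w\in E_W\big\rangle_\C.
\]
Averaging over $G$ kills $E$, so every $G$-invariant linear form on $E$ is zero.

The sections $w$ and $\gamma w$ have the same image in $\H^1(T,\C)$. Thus $E$ consists of flat sections with values in $W_0$. A non-zero flat section has no zeros over $C^\circ$, so $\dim E\leq k$. If $\gamma W\neq W$, then $\gamma W\cap W=0$, and $\gamma-1$ is injective on $E_W$. Therefore $\dim E=k$, the space $E$ spans $W_0$ over $C^\circ$, and
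\begin{equation}\label{E}
E=(\gamma-1)E_W\qquad\text{whenever }\gamma W\neq W.
\end{equation}

Let $\mathcal S\subset W_0$ be the subsheaf of sections that are tangent to $D$ at $x_1,\dots,x_d$. The bundle $W_0$ contains $\fT_C$, which is transversal to $D$. So $\mathcal S$ is a vector bundle of rank $k$ and degree $k+1-d$.

We claim that $E\subset\H^0(C',r^*\mathcal S)$. Let $\gamma$ generate the stabilizer of a point of $C'$ over $x_i$, and let $t$ be a local equation of $D$. As $G$ acts faithfully on $O$, the element $\gamma$ moves some $W\in O$, and then it also moves $\gamma W$. For $w\in E_W$, Lemma~\ref{branches}\eqref{br2} shows that $dt(w)/t$ and $dt(\gamma w)/t$ are bounded near this point. By \eqref{E} the same holds for all sections in $E$, which is the claim.

Riemann--Roch on $C\cong\P^1$ gives
\[
\chi(C,\mathcal S^\vee)=k-(k+1-d)=d-1>0.
\]
So there is a non-zero section $\alpha$ of $\mathcal S^\vee$. For $v\in E$ the function $(r^*\alpha)(v)$ is holomorphic on $C'$, hence constant. This defines a $G$-invariant linear form on $E$, which must vanish. But $E$ spans $r^*\mathcal S$ generically, so $\alpha=0$. This contradiction completes Step~3.

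\subsubsection*{Step 4: Conclusion}
As $\rho(B)=1$, the test curve $u$ meets every component of $D$, and it does so transversally. By Step~3, all local monodromies of $\fW$ around $D$ are trivial. The loops around $D$ normally generate $\pi_1(B^\circ)$ because $B$ is simply connected. Hence the connected covering $\fW\to B^\circ$ has degree one.

The annihilator of the unique branch extends to a saturated subsheaf $\mathcal N\subset\Omega^1_B$ of rank $n-k$ with $\mu^*\mathcal N=p^*\Omega^1_Z$. The line bundle $\det\mathcal N$ has degree zero on $C$, so it is trivial, as $\Pic(B)\cong\Z$. We obtain a non-zero holomorphic form of degree $n-k>0$ on a Fano manifold, which is impossible.\qed

\subsection{The base of a fibration}
We prove Theorem~\ref{base}. By Theorem~\ref{fibration} we may assume that $f$ is Lagrangian for $\omega$.

\subsubsection*{Proof of \eqref{fano}}
We may take $H$ very ample. A general complete intersection curve $C\subset B$ of members of $|H|$ is a test curve. Let $g\colon Y\to C$ be as in the proof of Proposition~\ref{vertical}.

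Contract a local section of $g_*\Omega^{n+1}_Y$ with $n$ vertical vector fields from \eqref{iso}. The result is a holomorphic $1$-form that is the pullback of a meromorphic $1$-form on $C$, and the latter is then holomorphic as well. This defines a non-zero morphism of line bundles $g_*\O_Y(K_{Y/C})\to\det\fT_B|_C$. Hence
\[
-K_B.C\ \geq\ \deg g_*\O_Y(K_{Y/C}).
\]
By \cite{Fuj78,Kaw82} the right side is at least the integral over $C^\circ$ of the Chern form of the Hodge metric. This form is the pullback under the period map of a K\"ahler form on the Siegel half space. So $K_B.H^{n-1}\leq0$, and equality forces the period map to be constant along $C^\circ$. If the inequality is strict and $K_B$ is $\Q$-Cartier, then $-K_B$ is ample because $\rho(B)=1$.

Assume $K_B.H^{n-1}=0$. The monodromy of $V$ along $C^\circ$ preserves a lattice and the Hodge metric, so it is finite. The map $\pi_1(C^\circ)\to\pi_1(B^\circ)$ is surjective by the Lefschetz theorem \cite[II.1.2]{GM88}. Thus $V$ has a finite monodromy group $G$. Let $B'\to B$ be the associated normal Galois cover. By \cite[4.1]{Del71} the pullback of $V$ is a constant variation, and its flat sections of type $(1,0)$ come from algebraic $1$-forms. A basis $w_1,\dots,w_n$ of them is, via \eqref{ident}, a frame of rational vector fields on $B'$.

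We now choose $C$ general also with respect to the $w_i$, and let $C'$ be the normalization of its preimage in $B'$. By Proposition~\ref{vertical}\eqref{vert2} the $w_i$ are holomorphic sections of the pullback of $\fT_B$ to $C'$. This bundle has degree zero, so they form a frame everywhere on $C'$.

An element of $G$ that fixes a point of $C'$ acts trivially on the fiber of the pulled back bundle at that point. It therefore fixes all $w_i$ and is the identity. Since $C$ meets every prime divisor of $B$, the cover $B'\to B$ is quasi-\'etale, and the $w_i$ form a frame of $\fT_{B'}$ in codimension one. So $\fT_{B'}$ is trivial, and $B'$ is an Abelian variety by Lemma~\ref{abelian}.

Let $\theta_1,\dots,\theta_n$ be the dual frame of invariant $1$-forms on $B'$. After base change to $B'$, the form $\omega^n$ is over $B^\circ$ a constant multiple of $w_1\wedge\dots\wedge w_n\wedge\theta_1\wedge\dots\wedge\theta_n$. The integral of $|w_1\wedge\dots\wedge w_n|^2$ over a fiber is constant because the $w_i$ are flat. Hence $\omega^n$ is square integrable. It thus extends to every resolution, which means that $X$ has canonical singularities.

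\subsubsection*{Proof of \eqref{pn}}
Let $B$ be smooth. If $K_B.H^{n-1}<0$, then $B$ is a Fano manifold with $\rho(B)=1$, and Theorem~\ref{hwang} gives $B\cong\P^n$.

Otherwise $X$ is canonical and, by purity of the branch locus, $B=T/G$ for a finite group $G$ acting freely and without translations on an Abelian variety $T$. The group $G$ is non-trivial because $\h^1(B,\O_B)\leq\h^1(X,\O_X)=0$. We have $\h^0(X,\Omega_X^{[2]})=1$ by \cite[Theorem~8]{Sch20}. A $2$-form on $B$ pulls back to a degenerate form on $X$, so it is zero. It follows that $\h^{1,1}(B)=\rho(B)=1$.

By Schur's lemma the representation $U:=\H^{1,0}(T)$ of $G$ is irreducible. Since $\H^1(T,\C)=U\oplus\overline U$, all irreducible constituents of $\H^1(T,\Q)$ are isomorphic. However, by Lutowski's theorem \cite{Lut21}, the rational holonomy representation of a compact flat manifold other than a torus has at least two non-isomorphic irreducible constituents. So this case does not occur. Flat manifolds are used in a similar way in \cite{Sch22}.\qed

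\subsection{Special fibers and non-Lagrangian fibrations}

\begin{proof}[Proof of Theorem~\ref{special}]
Let $N:=\P^1\times\P^2$, with affine coordinates $t$ and $(x,y)$ centered at a point $o$. Let $S\subset N$ be a general surface of bidegree $(2,3)$ with multiplicity three at $o$. The base locus of this linear system is the line $x=y=0$. The part of the equation of $S$ that is linear in $(x,y)$ has the form $t^2\ell(x,y)$, so $S$ is smooth outside $o$ by Bertini's theorem. The tangent cone at $o$ is the cone over a smooth cubic. Thus $S$ is normal and log canonical, with $K_S\sim0$ and a genus one fibration $S\to\P^1$.

For $n=2,3$ put $X_n:=\Hilb^n(S)$. It is the zero scheme of a section of a rank $n$ bundle on the smooth $3n$-fold $\Hilb^n(N)$. The open subset $\Hilb^n(S\setminus o)$ is smooth, irreducible and symplectic of dimension $2n$ \cite{Bea83}. For $1\leq j\leq3$, the length $j$ subschemes of $N$ supported at $o$ form a variety $P_j$ of dimension $2j-2$. They all lie on $S$, since their ideals contain $\fm_o^3$. So the complement of $\Hilb^n(S\setminus o)$ has dimension $2n-2$. Hence $X_n$ is an irreducible local complete intersection that is smooth in codimension one. It is therefore normal and quasi-symplectic.

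The symmetric power $S^{(n)}$ is a quasi-\'etale quotient of $S^n$, so it is log canonical. The Hilbert--Chow morphism $X_n\to S^{(n)}$ is crepant, as $\omega^n$ generates both canonical sheaves. Thus $X_n$ is log canonical.

Moving $S$ to a smooth K3 surface in $N$ deforms $X_n$ to the Hilbert scheme of that surface. This family is flat, being cut out by a regular section on each fiber. Log canonical singularities are Du Bois, so the numbers $\h^i(\O)$ are constant near $X_n$ \cite{KK10}. Hence $X_n$ is irreducible quasi-symplectic.

The minimal resolution of $S$ has $\chi(\O)=1$ and $p_g=0$, so it has no holomorphic $1$-forms. A reflexive $1$-form on $S$ has at most a logarithmic pole along the exceptional curve \cite[Theorem~1.5]{GKKP11}. Its residue vanishes because the class of this curve is non-zero. So $\h^0(S,\Omega^{[1]}_S)=0$, and the K\"unneth formula on $S_{\reg}^n$ gives $\h^0(X_n,\Omega^{[2]}_{X_n})=1$.

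The composition $X_n\to S^{(n)}\to(\P^1)^{(n)}=\P^n$ is a Lagrangian fibration that contracts $P_n$ to a point. As $\dim P_3=4$, this proves (2).

For $n=2$ the fiber containing $P_2\cong\P^2$ has dimension two, so $P_2$ is one of its components. Let $\zeta\in P_2$ have ideal $I\subset\O_{N,o}$, and let $h$ be the local equation of $S$. The tangent space of $X_2$ at $\zeta$ is the kernel of
\[
\operatorname{Hom}(I,\O_\zeta)\to\O_\zeta,\qquad\varphi\mapsto\varphi(h).
\]
The source has dimension six. Since $h\in\fm_o^3\subset\fm_oI$, the image lies in the line $\fm_o\O_\zeta$. The tangent space thus has dimension at least five, which proves (1).
\end{proof}

\begin{ex}[A fibration that is not Lagrangian]\label{nonlag}
Let $S\to\P^1$ be the Weierstrass surface $y^2=x^3+s^6t^6$. It has $K_S\sim0$, $\h^1(S,\O_S)=0$ and two simple elliptic singularities. Over $\C^\times$ it is a product $E\times\C^\times$ with an elliptic curve $E$, and its symplectic form is $dz\wedge dt/t$. On $S^3$ consider
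\[
\omega_0:=\sum_{i=1}^3dz_i\wedge\frac{dt_i}{t_i},\qquad\tau:=dz_1\wedge dz_2+dz_2\wedge dz_3+dz_3\wedge dz_1.
\]
The form $\tau$ is holomorphic on the smooth projective model $E^3\times(\P^1)^3$, so it is reflexive on $S^3$. We have $(\omega_0+\tau)^3=\omega_0^3$, and both forms are invariant under cyclic permutations.

Therefore $\omega:=\omega_0+\tau$ descends to a symplectic form on $X:=S^3/(\Z/3\Z)$, which is irreducible quasi-symplectic by the K\"unneth formula. The general fiber of $X\to(\P^1)^3/(\Z/3\Z)$ is $E^3$, and $\omega$ restricts on it to $\tau\neq0$.
\end{ex}

\end{document}
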